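# Nonlocal compactness in Banach function spaces: a necessary and sufficient condition for radial kernels on John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Yang, Yuan and Zhang proved a Bourgain–Brezis–Mironescu compactness theorem in ball Banach function spaces, for fractional kernels on Lipschitz domains. Under weaker assumptions on the space, and on every bounded John domain, we characterize the sequences of radial kernels with bounded tails for which compactness holds. We determine the exact order of finite-rank approximation, uniformly in the kernel, and obtain the optimal constant in the limiting gradient bound. For monotone kernels, including the fractional ones, no maximal-function hypothesis is needed. Three counterexamples show the limits of these results.

## 1. Introduction

### Setting

Throughout, $N\ge2$ and $1\le q<\infty$. Functions are real-valued, and we use Borel representatives. The unit sphere $\mathbb S\subset\mathbb R^N$ has area $\sigma_N$, and $d\omega$ is its uniform probability measure. We write $f_E$ for the mean of $f$ on $E$, and $M$ for the uncentred Hardy–Littlewood maximal operator.

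Unless stated otherwise, $\Omega$ is a bounded **John domain**. This means that there are $x_0\in\Omega$, $R>0$ and $c\in(0,1]$ such that each $x\in\Omega$ admits a 1-Lipschitz curve $\gamma_x:[0,R]\to\Omega$ with
$$\gamma_x(0)=x,\qquad \gamma_x(R)=x_0,\qquad B(\gamma_x(\tau),c\tau)\subset\Omega\quad(0<\tau\le R).$$
This is the usual definition, with the curve resting at $x_0$ once it arrives. Bounded Lipschitz domains, the slit disc and the Koch snowflake are examples. Put $t_0=cR/3$.

Let $X$ be a **ball Banach function space**: a Banach lattice of measurable functions on $\mathbb R^N$ with the ideal and Fatou properties, which contains indicators of balls and embeds in $L^1_{\rm loc}$. Its associate space $X'$ satisfies the Lorentz–Luxemburg formula (see [13])
$$\|f\|_X=\sup\Big\{\int|f|w:\ w\ge0,\ \|w\|_{X'}\le1\Big\}.\tag{1.1}$$
The space $X(\Omega)$ is normed by zero extension. Thus $L^\infty(\Omega)\subset X(\Omega)\subset L^1(\Omega)$ continuously. We write $f\in W^{1,X}(\Omega)$ if $f$ and its weak gradient belong to $X(\Omega)$.

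A **kernel** is a radial Borel function $K:\mathbb R^N\setminus\{0\}\to[0,\infty)$. It is **monotone** if it is nonincreasing in $|h|$. Define
$$D_{K,q}f(x)=\Big(\int_\Omega|f(x)-f(y)|^qK(x-y)\,dy\Big)^{1/q},\qquad x\in\Omega.$$
A sequence $(K_n)$ has the **compactness property** in $X(\Omega)$ if every sequence $(f_n)$ with
$$\sup_n\big(\|f_n\|_X+\|D_{K_n,q}f_n\|_X\big)<\infty\tag{1.2}$$
is relatively compact in $X(\Omega)$.

The main example is
$$K_n(h)=\frac{\rho_n(h)}{|h|^q},\qquad\int\rho_n=1,\qquad\int_{|h|>r}\rho_n\to0\quad\text{for all }r>0,\tag{1.3}$$
where the mollifiers $\rho_n\ge0$ are radial. The fractional case is
$$\rho_n(h)=\frac{q(1-s_n)}{\sigma_N(2R)^{q(1-s_n)}}\,|h|^{q(1-s_n)-N}\mathbf 1_{\{|h|\le2R\}},\qquad s_n\to1^-.\tag{1.4}$$
Finally, let $\kappa_q=(\int_{\mathbb S}|\omega_1|^q\,d\omega)^{1/q}$.

### Previous results

For $X=L^q$, Bourgain, Brezis and Mironescu [1] proved the compactness property for nonincreasing mollifiers on smooth domains. Ponce [17] proved it for all sequences (1.3) on Lipschitz domains. The sharp lower bound for the limit in $L^q$ is in [18].

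There are several further results in Lebesgue spaces. Jarohs–Weth [10], Du–Mengesha–Tian [3] and Foghem–Kassmann [4] treat a fixed singular kernel. Gennaioli–Stefani [5] give sufficient conditions on families of kernels for local compactness in $\mathbb R^N$. Li–Wang [11] prove local $L^1$ compactness on arbitrary open sets, and global compactness on bounded ones when uniform integrability is assumed.

For general $X$, the best result I know is the following.

**Theorem (Lin–Yang–Yuan–Zhang [12, Theorem 1.1]).** Let $\Omega$ be a bounded Lipschitz domain. Suppose that, for some $r\ge1$, $X^{1/r}$ is a ball Banach function space and $M$ is bounded on $(X^{1/r})'$. Suppose also that $X'$ has absolutely continuous norm. Then the fractional kernels given by (1.4) have the compactness property. Each subsequential limit $f$ belongs to $W^{1,X}(\Omega)$ and, along that subsequence,
$$\sum_j\|\partial_jf\|_X\le\frac{2N}{\kappa_1}\liminf\|D_{K_n,q}f_n\|_X.$$

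For fractional kernels, weighted Poincaré inequalities with the correct factor as $s\to1$ are proved in [14, 15]. Boxing and Poincaré inequalities on John domains are proved in [9].

### New results

For $x\in\Omega$, let
$$A_rg(x)=\frac1{|B(x,r)|}\int_{\Omega\cap B(x,r)}g,\qquad I_\delta g(x)=\int_{\Omega\cap B(x,\delta)}\frac{g(y)}{|x-y|^{N-1}}\,dy.$$
Their operator norms are taken on $X(\Omega)$. We use three alternative hypotheses.

- **(H1)** $M$ is bounded on $X'$. The kernels are arbitrary.
- **(H2)** $\sup_r\|A_r\|<\infty$, and the kernels are monotone.
- **(H3)** $\|I_\delta\|\to0$ as $\delta\to0$, and the kernels are monotone.

The assumptions of [12] imply (H1), by Lemma 7 below. As conditions on $X$, (H1) implies (H2) by duality. Also (H2) implies (H3), because
$$I_\delta g\le C_N\sum_{k\ge0}2^{-k}\delta\,A_{2^{-k}\delta}\,g\qquad(g\ge0).\tag{1.5}$$

Hypothesis (H1) covers $L^p(w)$ for $w\in A_p$ and $1\le p<\infty$. The condition on $X$ in (H2) also holds whenever $M$ is bounded on $X$, or $X$ is translation invariant. It therefore covers all rearrangement-invariant spaces, including $L^1$ and $L^\infty$, and the endpoint Morrey and mixed-norm spaces. By (1.5), (H3) even allows $\|A_r\|=O(r^{-\alpha})$ as $r\to0$, for any $\alpha<1$.

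**Theorem 1 (characterization).** Assume (H1) or (H2), and suppose that $\sup_n\int_{|h|>r}K_n<\infty$ for each $r>0$. Then $(K_n)$ has the compactness property in $X(\Omega)$ if and only if
$$\lim_{\delta\to0}\ \liminf_{n\to\infty}\int_{\mathbb R^N}\min\{1,|h|/\delta\}^qK_n(h)\,dh=\infty.\tag{1.6}$$

The criterion depends on neither $X$ nor $\Omega$. It holds for every sequence (1.3). For a constant sequence it says that $K\notin L^1$.

**Theorem 2 (mollifiers and the sharp constant).** Let $K_n$ be as in (1.3), and assume (H1) or (H3).

(a) The sequence $(K_n)$ has the compactness property in $X(\Omega)$.

(b) Suppose that (1.2) holds and $f_{n_k}\to f$ in $X(\Omega)$. Put $\Lambda=\liminf_k\|D_{K_{n_k},q}f_{n_k}\|_X$. Then $f\in BV(\Omega)$ and
$$\kappa_q\int\varphi\,d|\nabla f|\le\Lambda\|\varphi\|_{X'}\qquad(0\le\varphi\in C_c(\Omega)).$$

(c) Suppose in addition that
$$\|\mathbf 1_E\|_{X'}\to0\quad\text{as }|E|\to0,\ E\subset\Omega.\tag{U}$$
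Then $f\in W^{1,X}(\Omega)$ and $\kappa_q\big\||\nabla f|\big\|_X\le\Lambda$. The constant $\kappa_q$ is optimal for every such $X$, $\Omega$ and $(\rho_n)$.

Condition (U) is strictly weaker than absolute continuity of the norm of $X'$, as $X=L^{p,1}$ with $1<p<\infty$ shows. It cannot simply be omitted from (c), as $X=L^1$, $q=1$ shows. Since $\kappa_q\ge\kappa_1$, Theorem 2 contains the theorem of [12].

Both theorems rest on a quantitative statement. Put
$$\Psi_{K,q}(\delta)=\Big(\int_{|h|<t_0}\min\{1,|h|/\delta\}^qK(h)\,dh\Big)^{1/q}.$$
This function is nonincreasing, and $\Psi_{K,q}(\lambda\delta)\ge\Psi_{K,q}(\delta)/\lambda$ for $\lambda\ge1$. We use the convention $0\cdot\infty=0$.

**Theorem 3 (optimal approximation).** For $0<\delta\le R$ there is a bounded linear operator $P_\delta:L^1(\Omega)\to L^\infty(\Omega)$, depending only on $\Omega$ and $\delta$, of rank at most $(4R/(c\delta))^N$. The function $P_Rf$ is constant, and the following hold for all $f\in L^1(\Omega)$.

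(a) For every kernel $K$ and every $0\le w\in L^1_{\rm loc}(\mathbb R^N)$,
$$\Psi_{K,q}(\delta)\int_\Omega|f-P_\delta f|\,w\le C(N,c)\int_\Omega D_{K,q}f\;Mw.$$

(b) For every monotone kernel $K$, pointwise in $\Omega$,
$$\Psi_{K,q}(\delta)\,|f-P_\delta f|\le C(N,c)\big(D_{K,q}f+\delta^{-1}I_{4\delta}D_{K,q}f\big).$$

(c) Under (H1) or (H2),
$$\Psi_{K,q}(\delta)\|f-P_\delta f\|_X\le C\|D_{K,q}f\|_X,\qquad\Psi_{K,q}(R)\|f-f_\Omega\|_X\le C\|D_{K,q}f\|_X.$$

(d) Assume (H1) or (H2). Let $K$ vanish outside $B(0,t_0)$, with $0<\Psi_{K,q}(R)<\infty$. Let $a_m$ be the infimum of the numbers $a$ for which some linear operator $P$ on $X(\Omega)$ of rank at most $m$ satisfies $\|f-Pf\|_X\le a\|D_{K,q}f\|_X$ for all $f\in X(\Omega)$. Then
$$C^{-1}\le a_m\,\Psi_{K,q}(Rm^{-1/N})\le C\qquad(m\ge1).$$

In (c) and (d), $C$ depends only on $N$, $\Omega$ and $X$.

**Theorem 4 (counterexamples).** Fix $q\in[1,\infty)$.

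(a) There are a space $X$ on which $M$ is bounded and a sequence (1.3) without the compactness property in $X(B(0,1))$. Thus monotonicity cannot be removed from (H2) or (H3).

(b) For $\Omega=B(0,1)$ there is a space $X$ with $\|A_r\|\le1+C/r$ in which no sequence (1.3) has the compactness property. Thus the range $\alpha<1$ above is sharp.

(c) Let $\Omega$ be any bounded domain with a boundary point $z$ such that $\liminf_{r\to0}r^{-N}|\Omega\cap B(z,r)|=0$. Then the conclusion of Theorem 1 fails in $L^q(\Omega)$, even for a single monotone kernel. Thus Theorem 1 tolerates no outward cusp.

The characterization in Theorem 1 concerns the kernels. I do not claim that the John condition or (H1)–(H3) are necessary.

The main new tool is Lemma 5. It bounds the oscillation on a ball by the energy on the doubled ball, even when all jumps are much longer than the radius. This localization replaces the translation invariance used in [17].

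In Sections 2 and 3, $C$ depends only on $N$ and $c$.

## 2. A local inequality for jumps of one length

For $x\in\Omega$, set
$$G_tf(x)=\int_{\mathbb S}|f(x+t\omega)-f(x)|\,\mathbf 1_\Omega(x+t\omega)\,d\omega.$$

**Lemma 5.** Let $B=B(a,r)$ satisfy $2B\subset\Omega$, and let $0<t\le t_0$. For $f\in L^1(\Omega)$,
$$\min\{1,t/r\}\int_B|f-f_B|\le C\int_{2B}G_tf.$$

*Proof.* As in Ponce's argument [17], we use $N\ge2$ to build short displacements from longer ones. Here both long jumps are charged to their starting points, which stay near $B$.

Put $\varepsilon=c/10$ and $\varrho=\min\{\varepsilon t,r/4\}$. Fix $b\in B(a,r+\varrho)$, so that $B(b,3\varrho)\subset2B$.

**Step 1: there is $e\in\mathbb S$ with $B(b+te,ct)\subset\Omega$.** If $|b-x_0|\ge t$, choose $\tau$ with $|\gamma_b(\tau)-b|=t$. Then $\tau\ge t$, and we take $b+te=\gamma_b(\tau)$. If $|b-x_0|<t$, any $e$ works, because $B(x_0,3t)\subset B(x_0,cR)\subset\Omega$.

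**Step 2: displacements almost orthogonal to $e$.** Define
$$\Phi(\omega)=\int_{B(b,3\varrho)}|f(x+t\omega)-f(x)|\,\mathbf 1_\Omega(x+t\omega)\,dx,\qquad J=\int_{\mathbb S}\Phi\,d\omega=\int_{B(b,3\varrho)}G_tf,$$
and
$$\eta(h)=\int_{B(b,2\varrho)}|f(x+h)-f(x)|\,dx\qquad(|h|\le\varrho).$$

Fix $\lambda\in(0,\varrho]$ and let $u=\lambda/(2t)\le\varepsilon/2$. Choose $\theta$ uniformly on $\mathbb S$, and then $\xi$ uniformly on $\mathbb S\cap\theta^\perp$. (For $N=2$ the latter set has two points.) The law of $(\theta,\xi)$ is $O(N)$-invariant. Hence each of the unit vectors
$$\omega_\pm=\sqrt{1-u^2}\,\xi\pm u\theta$$
is uniformly distributed on $\mathbb S$.

Suppose that $|\theta\cdot e|\le\varepsilon$ and $|\xi-e|\le3\varepsilon$. Then $|\omega_\pm-e|\le3\varepsilon+2u\le4\varepsilon$. For $x\in B(b,2\varrho)$, the point
$$y=x+t\omega_+=(x+\lambda\theta)+t\omega_-$$
satisfies $|y-b-te|<6\varepsilon t<ct$, so $y\in\Omega$. Comparing both $f(x)$ and $f(x+\lambda\theta)$ with $f(y)$ gives
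$$\eta(\lambda\theta)\le\Phi(\omega_+)+\Phi(\omega_-).\tag{2.1}$$

If $|\theta\cdot e|\le\varepsilon$, the normalized projection of $e$ onto $\theta^\perp$ is within $2\varepsilon$ of $e$. So, given such a $\theta$, the event $|\xi-e|\le3\varepsilon$ has probability at least $1/C$. Integrating (2.1) over the pairs $(\theta,\xi)$ for which it was proved yields
$$\int_{\{|\theta\cdot e|\le\varepsilon\}}\eta(\lambda\theta)\,d\theta\le CJ.$$
In polar coordinates this gives
$$\int_{\mathcal C}\eta(h)\,dh\le C\varrho^NJ,\qquad\mathcal C=\{h:\ |h|\le\varrho,\ |h\cdot e|\le\varepsilon|h|\}.\tag{2.2}$$

**Step 3: all short displacements.** Take a unit vector $v\perp e$. Both balls $B(\pm\varrho v/2,\varepsilon\varrho/4)$ lie in $\mathcal C$. Let $|h|\le\varepsilon\varrho/8$ and $h_1\in B(\varrho v/2,\varepsilon\varrho/8)$. Then $h_1$ and $h-h_1$ belong to $\mathcal C$, and
$$\int_{B(b,\varrho)}|f(x+h)-f(x)|\,dx\le\eta(h_1)+\eta(h-h_1).$$
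Averaging in $h_1$ and using (2.2), we get
$$\int_{B(b,\varrho)}|f(x+h)-f(x)|\,dx\le C\int_{B(b,3\varrho)}G_tf.$$
This inequality no longer involves $e$. Integrate it over $b\in B(a,r+\varrho)$ and divide by $\varrho^N$:
$$\int_B|f(x+h)-f(x)|\,dx\le C\int_{2B}G_tf\qquad(|h|\le\varepsilon\varrho/8).\tag{2.3}$$

**Step 4: conclusion.** Let $k=\lceil16r/(\varepsilon\varrho)\rceil\le C\max\{1,r/t\}$. If $x$ and $x+h$ lie in $B$, divide the segment between them into $k$ equal parts. By convexity of $B$ and (2.3) applied to $h/k$,
$$\int_B|f-f_B|\le\frac1{|B|}\int_{|h|<2r}\int_{B\cap(B-h)}|f(x+h)-f(x)|\,dx\,dh\le Ck\int_{2B}G_tf.\qquad\square$$

Write $K(h)=k_0(|h|)$ and integrate Lemma 5 against $\sigma_Nk_0(t)t^{N-1}dt$ on $(0,t_0)$. This proves the following.

**Corollary 6.** For every kernel $K$ and every ball $B$ of radius $r$ with $2B\subset\Omega$,
$$\Psi_{K,1}(r)\int_B|f-f_B|\le C\int_{2B}D_{K,1}f.$$

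## 3. Proof of Theorem 3(a) and (b)

Replacing $K$ by $\min\{K,k\}$ and letting $k\to\infty$, we may assume that $K$ is bounded.

### The operators $P_\delta$

For $\delta<R$, let $\{z_i\}$ be a maximal $c\delta/2$-separated subset of $\{z:B(z,c\delta)\subset\Omega\}$. For $\delta=R$, take only $z_1=x_0$.

The balls $B^i=B(z_i,c\delta/4)$ are disjoint subsets of $\Omega\subset\overline{B(x_0,R)}$. Hence there are at most $(4R/(c\delta))^N$ of them. The sets $V_i=\Omega\cap B(z_i,3\delta)$ have overlap at most $C$.

Let $U_i$ be the set of $x\in\Omega$ for which there is a 1-Lipschitz curve $\gamma:[0,2\delta]\to\mathbb R^N$ with
$$\gamma(0)=x,\qquad\gamma(2\delta)=z_i,\qquad B(\gamma(\tau),c\tau/4)\subset\Omega\quad(0<\tau\le2\delta).\tag{3.1}$$
Then $U_i\subset V_i$, and $U_i$ is relatively closed in $\Omega$ by the Arzelà–Ascoli theorem.

These sets cover $\Omega$. Indeed, follow $\gamma_x$ until time $\delta$, move straight to a point $z_i$ within distance $c\delta/2$, and rest there. After time $\delta$, the distance to $\partial\Omega$ is at least $c\delta/2\ge c\tau/4$.

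Define
$$E_i=U_i\setminus\bigcup_{j<i}U_j,\qquad P_\delta f=\sum_if_{B^i}\mathbf 1_{E_i}.$$
For $x\in E_i$, fix a curve as in (3.1) and put $B_{x,\tau}=B(\gamma(\tau),c\tau/8)$. Then
$$B_{x,2\delta}=B^i,\qquad2B_{x,\tau}\subset V_i\cap B(x,2\tau).\tag{3.2}$$

### Proof of (a)

We use Gustin's boxing argument [7]. It was applied to fractional kernels in [19, 15], and along John curves in [9].

First let $q=1$, and write $\Psi=\Psi_{K,1}(\delta)$ and $D=D_{K,1}$. We claim that every Borel set $F\subset\Omega$ with $|F\cap B^i|\le|B^i|/2$ satisfies
$$\Psi\int_{F\cap E_i}w\le C\int_{V_i}D\mathbf 1_F\;Mw.\tag{3.3}$$

Let $x\in F\cap E_i$ be a density point of $F$. The ratio $|F\cap B_{x,\tau}|/|B_{x,\tau}|$ is continuous in $\tau$. By (3.2), it tends to $1$ as $\tau\to0$ and is at most $1/2$ at $\tau=2\delta$. So it equals $1/2$ at some $\tau_x$.

The $5r$-covering lemma gives countably many disjoint balls $B(x_j,2\tau_{x_j})$ whose fivefold dilates cover almost all of $F\cap E_i$. Put $B_j=B_{x_j,\tau_{x_j}}$. By (3.2), the balls $2B_j$ are disjoint subsets of $V_i$, and
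$$\int_{B(x_j,10\tau_{x_j})}w\le C|B_j|\inf_{2B_j}Mw.$$
The radius of $B_j$ is at most $\delta$, so Corollary 6 gives
$$\tfrac12\Psi|B_j|=\Psi\int_{B_j}|\mathbf 1_F-(\mathbf 1_F)_{B_j}|\le C\int_{2B_j}D\mathbf 1_F.$$
Combining these two bounds and summing over $j$ proves (3.3).

Let $m_i$ be a median of $f$ on $B^i$. Put $F_\lambda=\{f>\lambda\}$ for $\lambda>m_i$, and $F_\lambda=\{f\le\lambda\}$ for $\lambda<m_i$. Each $F_\lambda$ is admissible in (3.3), and
$$\int_{\mathbb R}\mathbf 1_{F_\lambda}(x)\,d\lambda=|f(x)-m_i|,\qquad\int_{\mathbb R}|\mathbf 1_{F_\lambda}(x)-\mathbf 1_{F_\lambda}(y)|\,d\lambda=|f(x)-f(y)|.$$
Integrating (3.3) in $\lambda$ therefore gives
$$\Psi\int_{E_i}|f-m_i|\,w\le C\int_{V_i}Df\;Mw.$$

A median minimizes the mean absolute deviation, so $|m_i-f_{B^i}|\le|B^i|^{-1}\int_{B^i}|f-f_{B^i}|$. Also $\int_{E_i}w\le C|B^i|\inf_{2B^i}Mw$. By Corollary 6,
$$\Psi\,|m_i-f_{B^i}|\int_{E_i}w\le C\int_{V_i}Df\;Mw.$$
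Add the last two displays and sum over $i$. This proves (a) for $q=1$.

For $q>1$, apply this case to the kernel
$$K'(h)=\min\{1,|h|/\delta\}^{q-1}K(h)\mathbf 1_{\{|h|<t_0\}}.$$
We have $\Psi_{K',1}(\delta)=\Psi_{K,q}(\delta)^q$. Hölder's inequality gives $D_{K',1}f\le\Psi_{K,q}(\delta)^{q-1}D_{K,q}f$. Statement (a) follows. $\square$

### Proof of (b)

For $0<t\le t_0$, put
$$\chi_t=\frac{\mathbf 1_{B(0,t)}}{|B(0,t)|},\qquad H_t=D_{\chi_t,1}f,\qquad\vartheta(t)=\min\{1,t/\delta\}.$$
Let $Tg=g+\delta^{-1}I_{4\delta}g$. We first show that, for $x\in E_i$,
$$\vartheta(t)\,|f(x)-f_{B^i}|\le C\,TH_t(x).\tag{3.4}$$

*Case $t\ge6\delta$.* The set $Z=\Omega\cap B(z_i,t/2)$ contains $B(\gamma_{z_i}(t/4),ct/4)$. It is contained in $B(y,t)$ for every $y\in V_i$. Hence $|f(y)-f_Z|\le CH_t(y)$ on $V_i$. Use this at $y=x$, and also average it over $y\in B^i\subset B(x,4\delta)$. This gives (3.4).

*Case $t<6\delta$.* We use the standard chain of balls (see [8]), stopped at scale $t$. Let $\tau_j=2\delta(1-c/16)^j$ and $Q_j=B_{x,\tau_j}$. Let $k$ be the first index with $\tau_k\le t/3$.

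Then $\tau_k>t/6$ and $Q_k\subset\Omega\cap B(x,t)$, so $|f(x)-f_{Q_k}|\le CH_t(x)$. Moreover, $Q_j\cap Q_{j+1}$ contains $B(\gamma(\tau_{j+1}),c\tau_j/16)$. Consequently
$$|f_{Q_k}-f_{Q_0}|\le C\sum_{j=0}^k\frac1{|Q_j|}\int_{Q_j}|f-f_{Q_j}|.$$
We have $\Psi_{\chi_t,1}(r)\ge\frac12\min\{1,t/r\}$. So Corollary 6 and (3.2) bound the right-hand side by
$$\frac Ct\sum_{j=0}^k\tau_j^{1-N}\int_{\Omega\cap B(x,2\tau_j)}H_t\le\frac Ct\,I_{4\delta}H_t(x).$$
The last step sums a geometric series, using $N\ge2$. Since $Q_0=B^i$, (3.4) follows.

Now let $K$ be bounded and monotone. The layer-cake formula gives a finite measure $\nu$ on $(0,t_0]$ with $K\mathbf 1_{B(0,t_0)}=\int\chi_t\,d\nu(t)$ almost everywhere. Put $\Sigma=\int\vartheta^q\,d\nu$. Then $\Sigma\ge\Psi_{K,q}(\delta)^q$, and Jensen's inequality gives $\int H_t^q\,d\nu(t)\le(D_{K,q}f)^q$.

Multiply (3.4) by $\vartheta(t)^{q-1}$ and integrate against $\nu$. Since $T$ is linear and positive, Hölder's inequality gives
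$$\Sigma\,|f-P_\delta f|\le C\,T\Big(\int\vartheta^{q-1}H_t\,d\nu\Big)\le C\,\Sigma^{1-1/q}\,T(D_{K,q}f).$$
This proves (b). $\square$

## 4. Approximation rates and compactness

**Proof of Theorem 3(c).** Under (H1), take the supremum in (a) over $\|w\|_{X'}\le1$ and use (1.1). Under (H2), use (b) and the bound $\|I_{4\delta}\|\le C\delta$ from (1.5). The second inequality follows from the first, because $P_Rf$ is constant and
$$|f_\Omega-P_Rf|\le|\Omega|^{-1}\|\mathbf 1_\Omega\|_{X'}\|f-P_Rf\|_X.\qquad\square$$

**Proof of Theorem 3(d).** Let $\delta_m=Rm^{-1/N}$ and $\delta=\min\{R,4\delta_m/c\}$. Then $P_\delta$ has rank at most $m$, and $\Psi_{K,q}(\delta)\ge(c/4)\Psi_{K,q}(\delta_m)$. Part (c) gives the upper bound.

The lower bound uses an extreme-point argument from the theory of widths [16]. The ball $B(x_0,cR)$ contains $2m$ disjoint balls $B(y_j,r)$ with $r=c'\delta_m$, where $c'=c'(N,c)\in(0,1]$. For $\alpha\in[-1,1]^{2m}$, put
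$$f_\alpha(x)=\sum_j\alpha_j\big(1-|x-y_j|/r\big)_+.$$
Then $|f_\alpha(x)-f_\alpha(y)|\le2\min\{1,|x-y|/r\}$. Hence $\|D_{K,q}f_\alpha\|_X\le C\Psi_{K,q}(\delta_m)$.

Let $P$ have rank at most $m$. Choose an extreme point $\alpha$ of the nonempty compact convex set $\{\alpha\in[-1,1]^{2m}:Pf_\alpha=0\}$. At most $m$ of its coordinates lie in $(-1,1)$, since otherwise we could perturb those coordinates in two opposite directions within the set. So at least $m$ coordinates equal $\pm1$, and
$$\|f_\alpha-Pf_\alpha\|_X=\|f_\alpha\|_X\ge C^{-1}\|f_\alpha\|_{L^1}\ge C^{-1}mr^N=C^{-1}(c'R)^N.\qquad\square$$

We will use the following observation. If $(f_n)$ is bounded in $X(\Omega)$ and
$$\lim_{\delta\to0}\limsup_{n\to\infty}\|f_n-P_\delta f_n\|_X=0,\tag{4.1}$$
then $(f_n)$ is relatively compact. Indeed, for each $\delta$ the sequence $(P_\delta f_n)$ is bounded in a finite-dimensional space, so (4.1) makes $(f_n)$ totally bounded.

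**Proof of Theorem 1.** Since the tails are bounded, (1.6) is equivalent to $\lim_{\delta\to0}\liminf_n\Psi_{K_n,q}(\delta)=\infty$. If this holds, then (1.2) and Theorem 3(c) give (4.1).

Suppose that (1.6) fails. The integral in it is nonincreasing in $\delta$. So there are $A<\infty$ and $n_1<n_2<\cdots$ with
$$\int\min\{1,j|h|\}^qK_{n_j}(h)\,dh\le A.$$
Put $f_{n_j}(x)=\sin(jx_1)$, and $f_n=0$ for all other $n$. Then $|f_n|\le1$ and $D_{K_n,q}f_n\le2A^{1/q}$, so (1.2) holds. But $f_{n_j}\to0$ weakly in $L^1(\Omega)$, while $\|f_{n_j}\|_{L^1(\Omega)}\to2|\Omega|/\pi$. Hence no subsequence of $(f_{n_j})$ converges in $L^1(\Omega)$, or in $X(\Omega)$. $\square$

## 5. Proof of Theorem 2

**(a)** By (1.3), $\Psi_{K_n,q}(\delta)\to1/\delta$ for each $\delta$. Let $(f_n)$ satisfy (1.2). Theorem 3 bounds $\limsup_n\|f_n-P_\delta f_n\|_X$ by $C\delta$ under (H1), and by $C(\delta+\|I_{4\delta}\|)$ under (H3). In both cases (4.1) holds.

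**(b)** We use a pointwise form of Stein's mollification argument (see [2, 18]). Put $g_n=D_{K_n,q}f_n$. These functions are bounded in $L^1(\Omega)$. After passing to a subsequence and relabelling, we may assume that $f_n\to f$ in $X(\Omega)$, that $\|g_n\|_X\to\Lambda$, and that $g_n\,dx$ converges weak-* to a finite measure $\mu$ on $\Omega$.

Let $\zeta_\epsilon\ge0$ be a standard mollifier supported in $B(0,\epsilon)$, and let $u_n=f_n*\zeta_\epsilon$. Then $u_n\to f*\zeta_\epsilon$ in $C^2$. If $\operatorname{dist}(x,\partial\Omega)>2\epsilon$, Minkowski's inequality gives
$$\Big(\int_{|h|<\epsilon}\frac{|u_n(x+h)-u_n(x)|^q}{|h|^q}\rho_n(h)\,dh\Big)^{1/q}\le(g_n*\zeta_\epsilon)(x).$$
Here $u_n(x+h)-u_n(x)=\nabla u_n(x)\cdot h+O(|h|^2)$ uniformly in $n$. Also $\int_{|h|<\epsilon}\rho_n\to1$ and $\int_{|h|<\epsilon}|h|^q\rho_n\to0$. Since $\rho_n$ is radial, letting $n\to\infty$ yields
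$$\kappa_q|\nabla(f*\zeta_\epsilon)(x)|\le(\mu*\zeta_\epsilon)(x).$$
Test with $\phi\in C_c^1(\Omega;\mathbb R^N)$ and let $\epsilon\to0$:
$$\kappa_q\Big|\int f\operatorname{div}\phi\Big|\le\int|\phi|\,d\mu.$$
Thus $f\in BV(\Omega)$ and $\kappa_q|\nabla f|\le\mu$ as measures. Finally, for $0\le\varphi\in C_c(\Omega)$,
$$\int\varphi\,d\mu=\lim\int\varphi g_n\le\Lambda\|\varphi\|_{X'}.$$

**(c)** Since $\int_Eg_n\le\|g_n\|_X\|\mathbf 1_E\|_{X'}$, condition (U) makes $(g_n)$ uniformly integrable. By the Dunford–Pettis theorem, a subsequence converges weakly in $L^1(\Omega)$ to some $g$. Then $\mu=g\,dx$, so $f\in W^{1,1}(\Omega)$ and $\kappa_q|\nabla f|\le g$ almost everywhere.

For bounded $w\ge0$ we have $\int gw=\lim\int g_nw\le\Lambda\|w\|_{X'}$. Monotone convergence and (1.1) give $\|g\|_X\le\Lambda$.

For optimality, take $f_n(x)=f(x)=x_1$. Then $|\nabla f|=1$ and $D_{K_n,q}f\le\kappa_q$ everywhere. So equality holds in $\kappa_q\||\nabla f|\|_X\le\Lambda$. $\square$

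## 6. Comparison with the hypotheses of [12]

The next lemma is a standard application of Rubio de Francia's iteration. See [6, Chapter 7] for the facts on weights.

**Lemma 7.** Suppose that $Y=X^{1/r}$ is a ball Banach function space for some $r\ge1$, and that $M$ is bounded on $Y'$. Then $M$ is bounded on $X'$.

*Proof.* We may assume $r>1$. Recall that $\|u\|_X^r=\||u|^r\|_Y$.

Given $0\le g\in X'$ and balls $B_1,\dots,B_k$, choose disjoint sets $S_j\subset B_j$ with $\max_jg_{B_j}\mathbf 1_{B_j}=\sum_jg_{B_j}\mathbf 1_{S_j}$. The linear operator $Lu=\sum_ju_{B_j}\mathbf 1_{S_j}$ satisfies $|Lu|\le Mu$.

Let $\beta=\|M\|_{Y'\to Y'}$. For $v\ge0$ with $\|v\|_{Y'}=1$, put $W=\sum_{j\ge0}(2\beta)^{-j}M^jv$. Then $v\le W$, $\|W\|_{Y'}\le2$ and $MW\le2\beta W$. Thus $W\in A_1\subset A_r$ and $W^{1-r'}\in A_{r'}$.

By Muckenhoupt's theorem, $L$ is bounded on $L^{r'}(W^{1-r'})$, with norm depending only on $N$, $r$ and $\beta$. By duality,
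$$\int|L^*u|^rv\le C\int|u|^rW\le2C\|u\|_X^r.$$
So $L^*$ is bounded on $X$, and $\|Lg\|_{X'}\le C\|g\|_{X'}$ with $C$ independent of the balls. Exhaust the balls with rational centres and radii, and use the Fatou property. $\square$

The fractional Poincaré inequality [12, Theorem 1.2] is stated for $s$ near $1$ and proved by contradiction. Theorem 3 gives it for all $s$. Indeed, the kernel $K=(1-s)|h|^{-N-sq}$ is monotone, and
$$\Psi_{K,q}(\delta)^q\ge\sigma_Nq^{-1}\delta^{-sq}\qquad(\delta\le t_0).$$
So, on every bounded John domain, the sole assumption $\sup_r\|A_r\|<\infty$ implies
$$\|f-f_\Omega\|_X\le C(1-s)^{1/q}\Big\|\Big(\int_\Omega\frac{|f(\cdot)-f(y)|^q}{|\cdot-y|^{N+sq}}\,dy\Big)^{1/q}\Big\|_X$$
for all $s\in(0,1)$ and $q\in[1,\infty)$, with $C=C(N,\Omega,X)$.

## 7. Proof of Theorem 4

### (a) Thin shells in a central Morrey space

Let
$$\|f\|_X=\sup_{r>0}\Big(r^{-N}\int_{B(0,r)}|f|^2\Big)^{1/2}.$$
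This is a dilation-invariant ball Banach function norm.

To bound $Mf$ on $B(0,r)$, split $f$ at radius $2r$. The inner part is handled by the $L^2$ maximal theorem. A ball of radius $\varrho$ that meets both $B(0,r)$ and the complement of $B(0,2r)$ lies in $B(0,4\varrho)$. So the maximal function of the outer part is at most $C\|f\|_X$ on $B(0,r)$. Hence $M$ is bounded on $X$.

For $n\ge2$, put $\psi_n(u)=\min\{n,\log^+(1/(4u))\}$ for $u>0$, and $\psi_n(0)=n$. Define
$$g_n(x)=\psi_n(|x|)+\psi_n\big(\big||x|-1\big|\big),\qquad S_n(x)=\Big(\int_{\mathbb S}|g_n(x+\omega)-g_n(x)|^q\,d\omega\Big)^{1/q}.$$
We claim that $\sup_n\|S_n\|_X<\infty$.

Let $p=\max\{2,q\}$. Then $\|S_n\|_{L^p}\le2\|g_n\|_{L^p}\le C$, and $S_n$ is supported in $B(0,3)$. So $\|S_n\|_{L^2}\le C$, and it remains to bound $S_n$ uniformly for $0<|x|<1/4$.

For such $x$ and $y=x+\omega$, we have $g_n(x)=\psi_n(|x|)$ and $g_n(y)=\psi_n(||y|-1|)$. With $\hat x=x/|x|$,
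$$\frac{\big||y|-1\big|}{|x|}=\frac{2\,\big|\omega\cdot\hat x+|x|/2\big|}{|y|+1}.$$
Since $|\psi_n(u)-\psi_n(v)|\le|\log(u/v)|$, it follows that
$$|g_n(y)-g_n(x)|\le C+\Big|\log\big|\omega\cdot\hat x+|x|/2\big|\Big|.$$
The law of $\omega\cdot\hat x$ has bounded density on $[-1/2,1/2]$. So the right-hand side is bounded in $L^q(d\omega)$, uniformly in $x$. This proves the claim.

Put $f_n(x)=g_n(nx)/n$. Then $0\le f_n\le1$, $f_n=1$ near $0$, and $f_n$ is supported in $B(0,2/n)$. Thus $\|f_n\|_X=|B(0,1)|^{1/2}$, while $f_n\to0$ almost everywhere. So $(f_n)$ is not relatively compact.

On the other hand, the quantity
$$\frac1t\Big(\int_{\mathbb S}|f_n(x+t\omega)-f_n(x)|^q\,d\omega\Big)^{1/q}$$
equals $S_n(nx)$ at $t=1/n$. For fixed $n$ it is continuous in $t>0$, uniformly in $x$, because $f_n$ is bounded and Lipschitz. Let $\rho_n$ be the normalized indicator of the shell $\{1/n<|h|<1/n+\eta_n\}$. If $\eta_n\in(0,1/n)$ is small enough, then
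$$D_{K_n,q}f_n(x)\le S_n(nx)+1.$$
So (1.3) and (1.2) both hold. $\square$

### (b) The exponent $\alpha=1$

Let $r_j=100^{-j}$ and $B_j=B(10r_je_1,r_j)$ for $j\ge1$. The balls $3B_j$ are disjoint subsets of $\Omega=B(0,1)$. Put
$$w=1+\sum_jr_j^{-1}\mathbf 1_{B_j},\qquad X=L^1(w).$$
Since $w\ge1$ is locally integrable, $X$ is a ball Banach function space. By Fubini's theorem and $N\ge2$,
$$\|A_r\|\le\sup A_rw\le1+\sum_jr_j^{-1}\min\{1,(r_j/r)^N\}\le1+C/r.$$

Choose $u_j\in C_c^\infty(3B_j)$ with $0\le u_j\le r_j^{1-N}$, $u_j=r_j^{1-N}$ on $2B_j$, and $|\nabla u_j|\le Cr_j^{-N}$. Then $C^{-1}\le\|u_j\|_X\le C$. Also $\||\nabla u_j|\|_X\le C$, because $w=1$ wherever $\nabla u_j\ne0$.

For any sequence (1.3) and fixed $j$, the functions $D_{K_n,q}u_j$ are bounded by $\|\nabla u_j\|_\infty$ and converge pointwise to $\kappa_q|\nabla u_j|$. By dominated convergence, there are $n_1<n_2<\cdots$ with $\|D_{K_{n_j},q}u_j\|_X\le C$.

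Put $f_{n_j}=u_j$, and $f_n=0$ otherwise. This sequence satisfies (1.2). It is not relatively compact, since the $u_j$ have disjoint supports and norms bounded below. $\square$

### (c) Points of zero lower density

We may take $z=0$. Choose inductively $r_j\downarrow0$ and $f_j\in C_c^\infty(\Omega\cap B(0,r_j))$ such that
$$\|f_j\|_{L^q}=1,\qquad|\Omega\cap B(0,2r_j)|\le2^{-j}r_j^N,\qquad r_j^q\|\nabla f_i\|_{L^q}^q\le2^{-j}\quad(i<j).$$
The kernel $K=\sum_jr_j^{-N}\mathbf 1_{B(0,r_j)}$ is monotone, has finite tails and is not integrable. So the constant sequence $K_n=K$ satisfies (1.6).

Consider the contribution of the $j$-th term of $K$ to $\|D_{K,q}f_i\|_{L^q(\Omega)}^q$. For $j\le i$ it is at most
$$2^qr_j^{-N}|\Omega\cap B(0,2r_j)|\le2^{q-j}.$$
For $j>i$ it is at most
$$|B(0,1)|\,r_j^q\|\nabla f_i\|_{L^q}^q\le|B(0,1)|\,2^{-j}.$$
Hence (1.2) holds in $L^q(\Omega)$. Since $\|f_i\|_{L^q}=1$ and $f_i\to0$ pointwise in $\Omega$, the sequence is not relatively compact. $\square$
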